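# Minimal flows without distal points are Li–Yorke chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai proved that a non-PI extension of minimal compact metric flows is Li–Yorke chaotic in a generic fibre. We prove that every extension which is not point distal is Li–Yorke chaotic: a generic point lies in an uncountable compact subset of its fibre that is uniformly proximal and δ-scrambled. This property characterizes the extensions that are not point distal. The result answers a question of Akin, Glasner, Huang, Shao and Ye, and shows that Li–Yorke sensitivity implies Li–Yorke chaos for minimal systems. For non-PI extensions we obtain scrambled sets in Dai's sense through every point.

## 1. Introduction

Throughout, $T$ is a noncompact Hausdorff topological group. A *flow* is a jointly continuous action of $T$ on a compact metric space. For an extension $\pi:X\to Y$ of minimal flows put
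$$R^n_\pi=\{(x_1,\dots,x_n):\pi x_1=\dots=\pi x_n\},\qquad P_\pi[x]=\{x'\in\pi^{-1}\pi x:\ \inf_{t\in T}d(tx,tx')=0\}.$$
The set $P_\pi[x]$ is the *proximal cell* of $x$. The point $x$ is *$\pi$-distal* if $P_\pi[x]=\{x\}$, and $\pi$ is *point distal* if it has such a point.

An extension is *strictly PI* if it is a transfinite tower of proximal and isometric extensions. It is *PI* if it becomes strictly PI after a proximal extension of $X$. Point distal extensions are PI, but not conversely. An *M-flow* is a transitive flow with dense almost periodic points.

### Known results

- Akin, Glasner, Huang, Shao and Ye [AGHSY] proved Li–Yorke chaos for three classes of minimal maps: non-PI systems, proximal extensions that are not almost one-to-one, and *strictly* PI systems that are not point distal. They left open whether every minimal system that is not point distal is Li–Yorke chaotic.
- Shao and Ye repeated this question [SY, Question 3.1]. They noted that a positive answer would settle the minimal case of the question of Akin and Kolyada [AK] whether Li–Yorke sensitivity implies Li–Yorke chaos. Without minimality that implication is false [H].
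- Cao and Shao [CS] settled another special case, that of almost proximal extensions which are not almost finite-to-one.
- Dai [D, Theorems 3.5 and 5.1] treated non-PI extensions for arbitrary $T$. He constructed a canonical M-flow $M_\infty$ with $\Delta_X\subsetneq M_\infty\subseteq R^2_\pi$. He showed that a generic fibre contains an uncountable set in which the orbit closure of each pair of distinct points contains $M_\infty$. He also showed that a PI extension has no such M-flow [D, Theorem 3.10].

To my knowledge the general PI case has remained open. We settle it.

### New results

To include forward time, fix a set of times $S$: either $S=T$, or $T\in\{\mathbb Z,\mathbb R\}$ and $S=\{t\ge0\}$. Call a subset of $T$ *unbounded* if it is not relatively compact. Write $\limsup_{t\to\infty}a(t)$ for the infimum of $\sup_{t\in S\setminus T_0}a(t)$ over compact $T_0\subseteq T$.

**Definition.** An uncountable compact set $L\subseteq X$ is *$\delta$-chaotic* if

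- **(C1)** $\inf_{t\in S}\operatorname{diam}(tL)=0$;
- **(C2)** $\limsup_{t\to\infty}d(tx,tx')\ge\delta$ for all distinct $x,x'\in L$.

For a continuous map we use the same definition with its forward iterates. A $\delta$-chaotic set contains a Cantor set and is scrambled in the sense of Li and Yorke.

**Theorem A.** *For every extension $\pi:X\to Y$ of minimal flows, exactly one of the following holds.*

*(a) The $\pi$-distal points form a residual subset of $X$.*

*(b) There is $\delta>0$ such that every $x$ in a residual subset of $X$ belongs to a $\delta$-chaotic subset of $\pi^{-1}\pi x$.*

*In case (b), $P_\pi[x]$ is infinite for every $x\in X$. Hence (b) holds if and only if $\pi$ is not point distal.*

Thus "non-PI" is replaced by a condition that is necessary and sufficient for (b). The proof does not use Ellis's theorem [E] that one distal point forces a residual set of them; it reproves that theorem.

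**Theorem B.** *If $\pi$ is not PI, there are $\delta>0$ and M-flows $M_n\subseteq R^n_\pi$ $(n\ge2)$, with $M_2=M_\infty$, having the following property. Every $x\in X$ belongs to a $\delta$-chaotic set $L\subseteq\pi^{-1}\pi x$ in which each $n$-tuple of distinct points has $S$-orbit closure $M_n$.*

**Corollary C.** *Let $f$ be a minimal continuous map of a compact metric space $X$, with no distal point. There is $\delta>0$ such that every point of a residual subset of $X$ belongs to $\delta$-chaotic sets of arbitrarily small diameter. In particular $f$ is Li–Yorke chaotic. Consequently every minimal Li–Yorke sensitive map is Li–Yorke chaotic.*

Theorem A is the main result. Theorem B strengthens Dai's conclusion from generic fibres to every point and from pairs to all tuples. Its method is classical and is the one used in [G05, SY].

The Main Theorem of [SY] asserts that in a non-PI minimal homeomorphism *every* point lies in *arbitrarily small* uncountable scrambled sets. Example 2 shows that this is false as stated. Theorem B and Corollary C are valid replacements, and we use no result of [SY].

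In the PI case we do not prove that the scrambled pairs are recurrent, as is known for the proximal and almost proximal extensions of [AGHSY, CS].

### Idea of the proof

A scrambled set high in the PI tower may collapse when projected to $X$. We avoid this by using the fact that a proximal step of the canonical tower is a space of closed subsets of fibres. One class of jointly proximal points meets *all* the closed sets over a given base point. If the step is not almost one-to-one, we show that *each* point of a generic fibre is repeatedly driven away from all but a meagre family of these sets. Baire's theorem then forces the class to be large.

## 2. Preliminaries

### The semigroup $\beta T$

Let $\beta T$ be the Stone–Čech compactification of the discrete group $T$. It acts on every flow. Fix a minimal left ideal $I$ contained in the closure of $S$. When $S=\{t\ge0\}$, choose $I$ inside the closed invariant set $\bigcap_r\overline{\{t\ge r\}}$. Let $J$ be the set of idempotents of $I$. We use these standard facts [Au, G76].

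- **(S1)** Right multiplications are continuous, $pv=p$ for $p\in I$ and $v\in J$, and $I$ is the disjoint union of the groups $vI$, $v\in J$.
- **(S2)** For any point $w$ of a flow, $Iw$ is a minimal subflow contained in $\overline{Sw}$. Each point of a minimal flow is fixed by some $v\in J$.
- **(S3)** If $\theta$ is a proximal extension and $\theta z=\theta z'$, then $pz=pz'$ for all $p\in I$.
- **(S4)** If $x,x'$ are proximal points of a minimal flow, then $x'=vx$ for some idempotent $v\in\beta T$.

If $U$ is a nonempty open subset of a minimal flow, finitely many sets $sU$ with $s\in S$ cover the flow.

The action on the space $2^X$ of nonempty closed sets is written $p\circ A$. We have $pA\subseteq p\circ A$. For an arbitrary nonempty set $E$ we put $p\circ E=p\circ\overline E$.

A point is *transitive* if its $S$-orbit is dense. The transitive points form a $G_\delta$ set. Put $N(W,W')=\{t\in S:tW\cap W'\ne\emptyset\}$.

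**Lemma 1.** *If $w$ is transitive, $W$ is open and $N(W,W)$ is unbounded, then $D=\{t\in S:tw\in W\}$ is unbounded.*

*Proof.* For $t\in N(W,W)$ choose $s\in S$ with $sw\in W\cap t^{-1}W$. Then $s,ts\in D$. Hence $N(W,W)\subseteq DD^{-1}$. ∎

### Category

Extensions of minimal flows are *semi-open*: images of nonempty open sets have nonempty interior. Under a semi-open continuous surjection of compact metric spaces, preimages of meagre sets are meagre. Images of residual sets are also residual. Indeed, the image of a dense $G_\delta$ is nonmeagre in every nonempty open set, and it has the Baire property because it is analytic.

By Fort's theorem, the continuity points of $y\mapsto\pi^{-1}y\in 2^X$ form an invariant dense $G_\delta$ subset of $Y$. If $y$ is such a point, $y_n\to y$ and $x\in\pi^{-1}y$, then there are $x_n\in\pi^{-1}y_n$ with $x_n\to x$.

**Lemma 2.** *Let $K$ be a nonempty compact metric space without isolated points, and let $Q_n\subseteq K^n$ $(n\ge1)$ be residual. Let $h:K\to X$ be continuous and $x\in X$. Suppose that for all nonempty open $U_1,\dots,U_n\subseteq K$ and all $\varepsilon>0$ there are $k_i\in U_i$ and $t\in S$ with*
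$$\operatorname{diam}t\{x,h(k_1),\dots,h(k_n)\}<\varepsilon.$$
*Then there is a Cantor set $C\subseteq K$ such that $\{x\}\cup h(C)$ satisfies (C1) and every $n$-tuple of distinct points of $C$ lies in $Q_n$.*

*Proof.* By the Kuratowski–Mycielski theorem [K, 19.1], a generic $C\in2^K$ is a Cantor set with the second property. For each $m$, the set of $C$ such that $\operatorname{diam}t(\{x\}\cup h(C))<1/m$ for some $t\in S$ is open. It is dense by hypothesis. Apply Baire's theorem. ∎

### The canonical tower

An extension $\pi$ is *RIC* if
$$p\circ\big(u\pi^{-1}y\big)=\pi^{-1}(py)\qquad(p\in I,\ u\in J,\ uy=y).\tag{1}$$
We use the structure theorem of Ellis, Glasner and Shapiro in its standard explicit form ([EGS], [G76, Ch. X], [V], [dV, Ch. VI]).

**Structure theorem.** *Given $\pi:X\to Y$, there are a countable ordinal $\eta$ and extensions $\pi_\alpha:X_\alpha\to Y_\alpha$ of minimal metric flows, for $\alpha\le\eta$, with $\pi_0=\pi$ and the following properties.*

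1. *For $\alpha<\eta$ there is a minimal subflow $Z_\alpha\subseteq2^{X_\alpha}$. Each member of $Z_\alpha$ lies in one fibre of $\pi_\alpha$, and the resulting map $\theta_\alpha:Z_\alpha\to Y_\alpha$ is a proximal extension.*
2. *$X_{\alpha+1}=\{(x,A)\in X_\alpha\times Z_\alpha:x\in A\}$. Its projection to $Z_\alpha$ equals $\rho_\alpha\pi_{\alpha+1}$, where $\rho_\alpha:Y_{\alpha+1}\to Z_\alpha$ is isometric, hence distal.*
3. *At limit ordinals one takes inverse limits.*
4. *$\pi_\eta$ is RIC, and no intermediate flow is a nontrivial isometric extension of $Y_\eta$. The extension $\pi$ is PI if and only if $\pi_\eta$ is injective.*

Here $Z_\alpha$ is the orbit closure of $u\circ(u\pi_\alpha^{-1}y)$, where $uy=y$. Hyperspaces, products, factors and inverse limits preserve joint continuity of the action. Let $\phi_\alpha:X_\alpha\to X$ be the natural map.

**Lemma 3.** *The map $\phi_\alpha$ sends each fibre of $\pi_\alpha$ injectively into a fibre of $\pi$. For each $\delta>0$ there is $\delta'>0$ such that $\phi_\alpha$ sends $\delta$-chaotic subsets of fibres of $\pi_\alpha$ to $\delta'$-chaotic sets.*

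*Proof.* Two points in one fibre of $\pi_{\alpha+1}$ have the form $(x,A),(x',A)$, with $x,x'$ in one fibre of $\pi_\alpha$. The first assertion follows by transfinite induction.

Consequently $d(\phi_\alpha w,\phi_\alpha w')$ has a positive lower bound $\delta'$ on the compact set $\{(w,w')\in R^2_{\pi_\alpha}:d(w,w')\ge\delta/2\}$. This gives (C2). Uniform continuity gives (C1). ∎

## 3. Transitivity at every point of a generic fibre

In this section $\pi:X\to Y$ and $\theta:Z\to Y$ are extensions of minimal flows, and $\theta$ is proximal. For $V\subseteq Z$ write $V_y=V\cap\theta^{-1}y$. Let $Y_c$ be the set of common continuity points of $y\mapsto\pi^{-1}y$ and $y\mapsto Z_y$. Put
$$R_c=\{(x,z)\in X\times Z:\pi x=\theta z\in Y_c\},\qquad R=\overline{R_c}.$$
Then $R$ is a flow. If $z\in V$, with $V$ open and $\theta z\in Y_c$, then $\theta V$ is a neighbourhood of $\theta z$. Hence:

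**(†)** Every point of $R_c$ has arbitrarily small open neighbourhoods $U\times V$ with $\pi U\subseteq\theta V$.

The next lemma is a variant of the classical weak disjointness argument for proximal flows and extensions; compare [G76, Ch. II] and [W].

**Lemma 4.** *For nonempty open $W,W'\subseteq R$, the set $N(W,W')$ is nonempty. If $\theta$ has no one-point fibre, it is unbounded.*

*Proof.* By (†), choose nonempty open $U,V$ with $(U\times V)\cap R\subseteq W$ and $\pi U\subseteq\theta V$. Fix $y\in Y_c$. Cover $\pi^{-1}y$ by sets $s_1U,\dots,s_kU$, with $s_i\in S$, each of which meets $\pi^{-1}y$. Since $\pi U\subseteq\theta V$, we can choose $z_i\in(s_iV)_y$.

Take $(x^*,z^*)\in W'\cap R_c$, and $p\in I$ with $pz_1=z^*$. By (S3), $p$ maps all of $Z_y$ to $z^*$. So there are $t_n\in S$ with $t_nz_i\to z^*$ for every $i$. Since $t_ny\to\pi x^*\in Y_c$, there are $x_n\in\pi^{-1}y$ with $t_nx_n\to x^*$.

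Pass to a subsequence along which all $x_n$ lie in one set $s_iU$. Then $s_i^{-1}(x_n,z_i)\in W$, and $t_n(x_n,z_i)\in W'$ for large $n$. Thus $t_ns_i\in N(W,W')$ for large $n$.

If $Z_y$ contains distinct points $a,b$, we may also require $t_na\to z^*$ and $t_nb\to z^*$. Then $(t_n)$ has no cluster point in $T$, so $N(W,W')$ is unbounded. ∎

Fix an open set $W\subseteq X\times Z$ that meets $R$, and put
$$\Omega=\bigcup_{s\in S}s^{-1}W,\qquad \Omega(x)=\{z\in Z_{\pi x}:(x,z)\in\Omega\}.$$
The set $\Omega$ is open, and $s^{-1}\Omega\subseteq\Omega$ for $s\in S$. By Lemma 4, $\Omega\cap R$ is dense in $R$. For open $V\subseteq Z$ define
$$B(W,V)=\{x\in\pi^{-1}Y_c:\ V_{\pi x}\ne\emptyset,\ V\cap\Omega(x)=\emptyset\}.$$
Let $\mathcal V$ be a countable base of $Z$. If $x\in\pi^{-1}Y_c$ lies in no $B(W,V)$ with $V\in\mathcal V$, then $\Omega(x)$ is open and dense in $Z_{\pi x}$.

**Lemma 5.** *For every $y\in Y$ and all $x_1,\dots,x_k\in\pi^{-1}y$, we have $\Omega(x_1)\cap\dots\cap\Omega(x_k)\ne\emptyset$.*

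*Proof.* We first show that $B(W,V)$ is nowhere dense in $X$. Let $U$ be an open set meeting it. Then $U\times V$ meets $R$, so it meets $\Omega\cap R_c$. By (†) there are nonempty open $U'\subseteq U$ and $V'\subseteq V$ with $U'\times V'\subseteq\Omega$ and $\pi U'\subseteq\theta V'$. The set $U'$ misses $B(W,V)$, as required.

Hence $G=\pi^{-1}Y_c\setminus\bigcup_{V\in\mathcal V}B(W,V)$ is residual in $X$.

The flow $M=I(x_1,\dots,x_k)\subseteq R^k_\pi$ is minimal, so its coordinate projections to $X$ are semi-open. Therefore $M$ contains a point $(x_1',\dots,x_k')\in G^k$. This point lies over some $y'\in Y_c$. The sets $\Omega(x_i')$ are open and dense in $Z_{y'}$, so they have a common point $z'$.

Choose $t_n\in S$ with $t_nx_i\to x_i'$ for all $i$. Since $t_ny\to y'\in Y_c$, there are $z_n\in Z_y$ with $t_nz_n\to z'$. For large $n$ we have $t_n(x_i,z_n)\in\Omega$ for all $i$. Hence $(x_i,z_n)\in\Omega$ for all $i$. ∎

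The following is the key step. A Fubini argument would give it only for generic $x$, and we need it for every $x$ in the fibre.

**Proposition 6.** *There is a residual set $Y_*\subseteq Y_c$ such that, for every $y\in Y_*$ and **every** $x\in\pi^{-1}y$, the set*
$$\{z\in Z_y:(x,z)\text{ is a transitive point of }R\}$$
*is residual in $Z_y$.*

*Proof.* We show that each set $\pi B(W,V)$ is nowhere dense in $Y$. Suppose instead that it is dense in a nonempty open set $O$. Since $\pi B(W,V)\subseteq\theta V$, the open set $V'=V\cap\theta^{-1}O$ is nonempty.

We claim that
$$\text{for each }y\in O\cap Y_c\text{ there is }\xi\in\pi^{-1}y\text{ with }V\cap\Omega(\xi)=\emptyset.\tag{2}$$
Take $\xi_n\in B(W,V)$ with $\pi\xi_n\to y$ and $\xi_n\to\xi$. Suppose $z\in V\cap\Omega(\xi)$. There are $z_n\in Z_{\pi\xi_n}$ with $z_n\to z$. Then $z_n\in V\cap\Omega(\xi_n)$ for large $n$, which is impossible. This proves (2).

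Now fix any $y\in Y_c$. Cover $Z_y$ by sets $s_1V',\dots,s_kV'$, with $s_i\in S$, each of which meets $Z_y$. Then $s_i^{-1}y\in O\cap Y_c$. Let $\xi_i$ be a point given by (2) over $s_i^{-1}y$.

All the points $s_i\xi_i$ lie over $y$. By Lemma 5 there is $z\in Z_y$ with $(s_i\xi_i,z)\in\Omega$ for all $i$. Choose $i$ with $z\in s_iV'$. Since $s_i^{-1}\Omega\subseteq\Omega$, we get $s_i^{-1}z\in V\cap\Omega(\xi_i)$. This contradicts the choice of $\xi_i$.

Let $W$ run over those members of a countable base of $X\times Z$ that meet $R$, and let $V$ run over $\mathcal V$. Remove all the sets $\pi B(W,V)$ from $Y_c$ to obtain $Y_*$. If $\pi x=y\in Y_*$, each of the countably many sets $\Omega(x)$ is open and dense in $Z_y$. For $z$ in their intersection, $(x,z)$ is transitive. ∎

## 4. Chaos from a proximal family of closed sets

**Proposition 7.** *Let $\pi:X\to Y$ be an extension of minimal flows. Let $Z\subseteq2^X$ be a minimal subflow, each member of which lies in one fibre of $\pi$. Suppose the resulting extension $\theta:Z\to Y$ is proximal and has no one-point fibre. Then:*

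1. *$P_\pi[x]$ is infinite for every $x\in X$;*
2. *there are $\delta>0$ and a residual set $Y_*\subseteq Y$ such that every $x\in\pi^{-1}Y_*$ belongs to a $\delta$-chaotic subset of $\pi^{-1}\pi x$.*

*Proof.* We use the notation of Section 3.

**Step 1: a proximal class meets every member of $Z_y$.** For $x\in X$ and $y=\pi x$ put
$$P_x=\{x'\in\pi^{-1}y:\ px'=px\text{ for all }p\in I\}\subseteq P_\pi[x].$$
The union of the members of $Z$ is closed and invariant, so it equals $X$. Choose $A_0\in Z_y$ containing $x$. Given $A\in Z_y$, choose $v\in J$ with $v\circ A=A$. By (S3),
$$vx\in v\circ A_0=v\circ A=A.$$
Also $p(vx)=px$ for all $p\in I$. Therefore
$$P_x\cap A\ne\emptyset\qquad\text{for every }A\in Z_y.\tag{3}$$

**Step 2: the constant $\delta$.** Choose distinct $A_1,A_2\in Z$ over one point of $Y_c$. After interchanging them if necessary, there is $a\in A_1\setminus A_2$. Put $\delta=d(a,A_2)/2$. The open set
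$$W_0=\{(x,A)\in X\times Z:d(x,A)>\delta\}$$
contains $(a,A_2)$, so it meets $R$. If the orbit of $(x,A)$ enters $W_0$, then $x\notin A$. By Lemmas 4 and 1, a transitive point of $R$ enters $W_0$ at an unbounded set of times. Hence
$$(x,A)\text{ transitive}\ \Longrightarrow\ x\notin A\ \text{ and }\ \limsup_{t\to\infty}d(tx,tx')\ge\delta\ \text{ for all }x'\in A.\tag{4}$$

If $P_x$ were finite, Lemma 5 with $W=W_0$ would give $A\in Z_{\pi x}$ disjoint from $P_x$. This contradicts (3), so assertion 1 holds.

**Step 3: a compact set without isolated points.** Take $Y_*$ from Proposition 6. Fix $y\in Y_*$ and $x\in\pi^{-1}y$. Put
$$\Gamma=\{(a,A)\in P_x\times Z_y:a\in A\},$$
and let $q:X\times Z_y\to Z_y$ be the projection. By (3), $q\Gamma=Z_y$. No measurability of $\Gamma$ will be needed.

Call an open set $U\subseteq X\times Z_y$ *small* if $q(\Gamma\cap U)$ is meagre in $Z_y$. By second countability, the union of all small sets is small. Let $K$ be its complement. Then $K$ is compact, and it is nonempty by Baire's theorem. An open set meeting $K$ is not small, while $q(\Gamma\setminus K)$ is meagre. Therefore
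$$q(\Gamma\cap U)\text{ is nonmeagre in }Z_y\text{ for every nonempty relatively open }U\subseteq K.\tag{5}$$
In particular $\Gamma\cap K$ is dense in $K$. So every $(a,A)\in K$ satisfies $a\in A\subseteq\pi^{-1}y$.

For $b\in\pi^{-1}y$ put
$$K_b=\{(a,A)\in K:(b,A)\text{ is transitive in }R\}.$$
By Proposition 6 and (5), $K_b$ is a dense $G_\delta$ subset of $K$ for every $b\in\pi^{-1}y$. By (4), a point $(a,A)\in K$ does not belong to the dense set $K_a$. Thus $K$ has no isolated points.

**Step 4: the chaotic set.** Put $h(a,A)=a$, $Q_1=K_x$, and
$$Q_2=\{((a,A),(a',A'))\in K^2:(a,A')\text{ is transitive in }R\}.$$
The set $Q_2$ is $G_\delta$, and it is dense because its sections $K_a$ are dense. Put $Q_n=K^n$ for $n\ge3$.

Each $p\in I\subseteq\overline S$ maps $P_x$ to one point, and $\Gamma\cap K$ is dense in $K$. So the hypothesis of Lemma 2 holds. Let $C\subseteq K$ be the resulting Cantor set, and put $L=\{x\}\cup h(C)\subseteq\pi^{-1}y$. Then $L$ is compact and satisfies (C1). By (4) and the definitions of $Q_1$ and $Q_2$, the map $h$ is injective on $C$ and $L$ satisfies (C2). ∎

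The fact that $\pi$ has no distal point in this situation is classical; compare [V, Theorem 2.3.5].

## 5. Proof of Theorem B

We recall two facts from [G76, Chs. IX and X].

First, for $u\in J$ the group $uI$ carries the $\tau$-topology. Its closure operator is $E\mapsto(u\circ E)\cap uI$, where the circle operation is computed in the compact $T$-space $I$. Left and right translations are $\tau$-homeomorphisms. For a $\tau$-closed subgroup $\mathsf F$, let $H(\mathsf F)$ be the intersection of the $\tau$-closed $\tau$-neighbourhoods of $u$ in $\mathsf F$.

Second, write $\sigma=\pi_\eta$. Suppose $u\in J$, $w_0\in X_\eta$ and $uw_0=w_0$. The stabilizers $\mathsf A$ of $w_0$ and $\mathsf F$ of $\sigma w_0$ in $uI$ are $\tau$-closed. Since $\sigma$ is RIC and has no nontrivial intermediate isometric extension,
$$\mathsf F=H(\mathsf F)\mathsf A.\tag{6}$$

The next proof is the "Ellis trick" [G76, G05]. We include it because the idempotent has to be chosen suitably.

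**Lemma 8.** *For every $y\in Y_\eta$ there is a nonempty closed set $K\subseteq\sigma^{-1}y$ such that $p\circ U=\sigma^{-1}(py)$ for all $p\in I$ and all nonempty relatively open $U\subseteq K$.*

*Proof.* Choose $v\in J$ with $vy=y$. The group $\mathsf F_v=\{g\in vI:gy=y\}$ acts by right multiplication on the compact set $\{p\in I:py=y\}$. Let $\Phi$ be a minimal set for this action.

Take $r\in\Phi$ and $u\in J$ with $ur=r$. Then $vr\in\mathsf F_v$ and $r=u(vr)$. So $\Phi$ contains $r(vr)^{-1}=uv=u$. Thus $uy=y$ and $\Phi=\overline{\mathsf F}$, where
$$\mathsf F=u\mathsf F_v=\{g\in uI:gy=y\}.$$
By (S1), $\Phi$ is also minimal under right multiplication by $\mathsf F$.

Put $E=u\sigma^{-1}y$ and fix $w_0\in E$. Then $E=\mathsf Fw_0$. Let $K=\overline E=\Phi w_0$.

Given $U$, the set $V=\{r\in\Phi:rw_0\in U\}$ is nonempty and open in $\Phi$. Finitely many right $\mathsf F$-translates of $V$ cover $\Phi$. Hence finitely many right translates of $V\cap\mathsf F$ cover $\mathsf F$. So the $\tau$-closure of $V\cap\mathsf F$ has a $\tau$-interior point $g$ in $\mathsf F$. It follows that $gH(\mathsf F)\subseteq u\circ V$. By (6),
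$$E=g\mathsf Fw_0=gH(\mathsf F)w_0\subseteq(u\circ V)w_0\subseteq u\circ U.$$
By (1), $p\circ U=p\circ(u\circ U)\supseteq p\circ E=\sigma^{-1}(py)$. The reverse inclusion is clear. ∎

*Proof of Theorem B.* Since $\pi$ is not PI, $\sigma$ is not injective. Let $M_n$ be the image of $R^n_\sigma$ under $\phi_\eta\times\dots\times\phi_\eta$. By [D, Theorem 3.7], $M_2=M_\infty$.

By (1), almost periodic points are dense in each $R^n_\sigma$. Choose an almost periodic pair $(a,b)\in R^2_\sigma$ with $a\ne b$, and put
$$\delta=d(a,b)/2,\qquad W_0=\{(w,w')\in R^2_\sigma:d(w,w')>\delta\}.$$
The return times of $(a,b)$ to $W_0$ are syndetic, so $N(W_0,W_0)$ is unbounded.

Given $x\in X$, choose $w\in\phi_\eta^{-1}x$. Put $y=\sigma w$ and take $K$ from Lemma 8. The set $K$ has no isolated point, since otherwise every fibre $\sigma^{-1}(py)$ would be a single point.

Let $U_1,\dots,U_n\subseteq K$ be nonempty and open, and let $(w_0,\dots,w_n)\in R^{n+1}_\sigma$. Choose $p\in I$ with $pw=w_0$. Then $w_i\in p\circ U_i$ for $1\le i\le n$. Taking $t\in S$ close to $p$, we see that $t(\{w\}\times U_1\times\dots\times U_n)$ meets any prescribed neighbourhood of $(w_0,\dots,w_n)$. By Baire's theorem,
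$$Q_n=\{k\in K^n:(w,k)\text{ is transitive in }R^{n+1}_\sigma\}$$
is residual in $K^n$. Taking $w_0=\dots=w_n$ verifies the hypothesis of Lemma 2, with $h$ the inclusion.

Let $C$ be the resulting Cantor set and put $L=\{w\}\cup C$. By permuting and deleting coordinates, every $n$-tuple of distinct points of $L$ is transitive in $R^n_\sigma$. In particular each $R^n_\sigma$, and hence each $M_n$, is an M-flow. Lemma 1 gives (C2), so $L$ is $\delta$-chaotic. By Lemma 3, $\phi_\eta L$ has the required properties, with a constant independent of $x$. ∎

## 6. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* The alternatives exclude each other, because two residual sets intersect. We consider three exhaustive cases.

**Case 1: $\pi$ is not PI.** Theorem B gives (b) and shows that every proximal cell is infinite.

**Case 2: some $\theta_\alpha$ has no one-point fibre.** Apply Proposition 7 to $\pi_\alpha$ and $Z_\alpha$. The set $\pi_\alpha^{-1}Y_*$ is residual in $X_\alpha$, so its image is residual in $X$. Lemma 3 gives (b). Moreover $\phi_\alpha$ embeds the infinite set $P_{\pi_\alpha}[w]$ in $P_\pi[\phi_\alpha w]$ for every $w$. So every proximal cell is infinite.

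**Case 3: $\pi$ is PI and every $\theta_\alpha$ has a one-point fibre.** The points of $Y_\alpha$ with a one-point $\theta_\alpha$-fibre form a nonempty invariant $G_\delta$ set, which is therefore residual. Let $G$ be the set of $w\in X_\eta$ whose image in $Y_\alpha$ is such a point for every $\alpha<\eta$. Since $\eta$ is countable, $G$ is residual. Hence so is $\phi_\eta G$.

Let $w\in G$, $x=\phi_\eta w$ and $x'\in P_\pi[x]$. By (S4), $x'=vx$ for an idempotent $v$. The points $w$ and $w'=vw$ are proximal and have the same image in $Y$.

We show by induction that they have the same image in every $Y_\alpha$. If their images agree in $Y_\alpha$, they agree in $Z_\alpha$ because $w\in G$. They then agree in $Y_{\alpha+1}$ because $\rho_\alpha$ is distal. Limit stages are immediate.

Since $\pi_\eta$ is injective, $w=w'$ and $x=x'$. So (a) holds.

Finally, if (b) holds, then we are in Case 1 or Case 2, and every proximal cell is infinite. ∎

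*Proof of Corollary C.* Let $\tilde X=\{(x_0,x_1,\dots):f(x_{k+1})=x_k\}$ be the natural extension, with metric $\tilde d=\sum_{k\ge0}2^{-k-1}d(x_k,x_k')$. Let $\tilde f$ be the induced minimal homeomorphism, and put $q(\tilde x)=x_0$. Minimal maps are semi-open [KST]. Since $q\{\tilde x:x_k\in V\}=f^kV$, the map $q$ is also semi-open.

For $k\le n$, the $k$-th coordinate of $\tilde f^n\tilde x$ is $f^{n-k}x_0$. Therefore any two lifts of a proximal pair are proximal, and
$$\limsup_n\tilde d(\tilde f^n\tilde x,\tilde f^n\tilde x')\le\limsup_n d(f^nx_0,f^nx_0').$$
So $\tilde f$ has no distal point, and $q$ maps $\delta$-chaotic sets injectively onto $\delta$-chaotic sets. Apply Theorem A to $\tilde X$, with $Y$ a point and $S=\mathbb Z_{\ge0}$. We obtain $\delta>0$ and a residual set $G\subseteq X$ of points lying in $\delta$-chaotic sets.

Let $G_\varepsilon$ be the union of the $\delta$-chaotic sets of diameter less than $\varepsilon$. Conditions (C1) and (C2) define a $G_\delta$ subset of $2^X$, and uncountability is an analytic condition. Hence $G_\varepsilon$ is analytic and has the Baire property.

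Let $U\subseteq X$ be nonempty and open, and let $L$ be $\delta$-chaotic. By (C1) and minimality, some $f^nL$ lies in $U$ and has diameter less than $\varepsilon$. This set is again $\delta$-chaotic. Thus
$$G\subseteq\bigcup_{n\ge0}f^{-n}(G_\varepsilon\cap U).$$
Since $f$ is semi-open, $G_\varepsilon\cap U$ is nonmeagre. This holds for every $U$, so $G_\varepsilon$ is residual. The required set is $\bigcap_mG_{1/m}$.

In a Li–Yorke sensitive system every point is a limit of points that are proximal but not asymptotic to it. Such a system has no distal point, which gives the last assertion. ∎

## 7. Sharpness

In both examples $T=\mathbb Z$, and we consider the extension of the one-point flow.

**Example 1.** *There is a minimal PI homeomorphism with no distal point and with a countable proximal cell.* So in Theorem A, "residual" cannot be replaced by "every", nor "infinite" by "uncountable".

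Write $[m]=\{1,\dots,m\}$. For each $n\ge0$ choose a list $\gamma_{n,0},\dots,\gamma_{n,r_n-1}$ of surjections $[n+3]\to[n+2]$ with two properties:

- every ordered pair of such surjections occurs consecutively;
- the map $a\mapsto\min(a,n+2)$ occurs at a position $j_n$ with $0<j_n<r_n-1$.

Define the *$n$-words* $w^n_a$, for $a\in[n+2]$, by $w^0_a=a$ and
$$w^{n+1}_a=w^n_{\gamma_{n,0}(a)}\cdots w^n_{\gamma_{n,r_n-1}(a)}.$$
By induction the $n$-words are distinct. They have length $\ell_n=r_0\cdots r_{n-1}$.

Let $Y=\varprojlim\mathbb Z/\ell_n\mathbb Z$. Let $X$ consist of the pairs $(y,\xi)\in Y\times[2]^{\mathbb Z}$ such that $\xi|_{[k,k+\ell_n)}$ is an $n$-word whenever $k\equiv-y_n\pmod{\ell_n}$. The dynamics adds $1$ to $y$ and shifts $\xi$.

Every concatenation of two $n$-words occurs, correctly aligned, in every $(n+1)$-word. So $X$ is minimal. Any two $(n+1)$-words agree on some aligned $n$-block, because some surjection identifies their labels. So $X\to Y$ is proximal. Hence $X$ is PI, and its proximal cells are the fibres over $Y$.

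Because the maps $\gamma_{n,j}$ are surjective, in each fibre every $n$-word occurs as the $n$-block containing $0$. Thus every fibre is infinite.

For $y_n=\sum_{i<n}j_i\ell_i$, the blocks containing $0$ exhaust $\mathbb Z$. Their labels satisfy $a_n=\min(a_{n+1},n+2)$. Hence $a_n=\min(c,n+2)$ for a single $c\in\{1,2,\dots,\infty\}$. This fibre is countable.

**Example 2.** *There is a minimal homeomorphism with a nontrivial weakly mixing factor and a point that is isolated in its proximal cell.* Such a system is not PI, since factors of PI systems are PI [EGS] and a nontrivial weakly mixing minimal homeomorphism is not. So the set $L$ in Theorem B cannot be required to be perfect, or to have arbitrarily small diameter.

Let $(X',f)$ be the product of the dyadic odometer $Y$ and a nontrivial weakly mixing minimal subshift $\Sigma$. This product is minimal. Fix $a=(y_0,\omega_0)\in X'$. Choose nonempty clopen sets $O_n$ that converge to $\{a\}$ and miss $\{y_0\}\times\Sigma$. Put $O=\bigcup_nO_n$. Then $\overline O=O\cup\{a\}$, so $1_O$ is continuous away from $a$.

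Let $X\subseteq X'\times\{0,1\}^{\mathbb Z}$ be the closure of
$$\big\{\big(b,(1_O(f^nb))_{n\in\mathbb Z}\big):\ b\notin\operatorname{Orb}(a)\big\},$$
with dynamics $f\times\text{shift}$. Over each $b\notin\operatorname{Orb}(a)$ there is exactly one point of $X$. Every nonempty closed invariant subset of $X$ projects onto $X'$, so it contains all these points. Hence $X$ is minimal, and it has $\Sigma$ as a factor.

Taking a limit of points over $O_n\setminus\operatorname{Orb}(a)$ gives $x=(a,\xi)\in X$ with $\xi_0=1$. Suppose $(b,\xi')\in X$ is proximal to $x$ and $\xi'_0=1$. Proximality gives $b\in\{y_0\}\times\Sigma$, and $\xi_0'=1$ gives $b\in\overline O$. So $b=a$. For $n\neq0$, continuity of $1_O$ at $f^na$ gives $\xi'_n=\xi_n$. Thus $(b,\xi')=x$, and $x$ is isolated in its proximal cell.

In particular this system is not Li–Yorke sensitive, contrary to the Main Theorem of [SY]. The proof there uses a consequence of Lemma 8 with $K=\overline{u\sigma^{-1}y}$ for an arbitrary minimal idempotent $u$ fixing $y$. The Ellis trick supplies it only for a suitable $u$.
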